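\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}

\begin{document}
\title[Parabolic Boundary Harnack Principle]{The Parabolic Boundary Harnack Principle by a single induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the parabolic boundary Harnack inequalities of De Silva and Savin in Lipschitz, H\"older and slit domains. It consists of one induction on bounds of the form $u\le a+bv$, and uses neither a separate Carleson estimate nor capacity. For the heat equation it applies to graphs with arbitrary H\"older exponents in space and time.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of main results.}
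The purpose of this note is to give a simpler proof of the four boundary Harnack theorems of De Silva and Savin \cite{DS3}. One of them comes out in a stronger form. We keep the notation and the numbering of that paper.

Points of $\R^{n+1}$ are written $X=(x,t)=(x',x_n,t)$. Let $g(x',t)$ be a function with $g(0,0)=0$. We write $g\in C^{\alpha,\beta}_{x',t}$, where $\alpha,\beta\in(0,1]$, when
$$|g(x',t)-g(y',s)|\le K\big(|x'-y'|^\alpha+|t-s|^\beta\big).$$
The height above the graph $\Gamma$ of $g$ is $h(X):=x_n-g(x',t)$, and
$$\mathcal C_r:=\{|x'|<r,\quad |t|<r^2,\quad 0<h<r\}.$$
The reference points $\overline E$ and $\underline E$ are the points with $x'=0$ and $h=1/2$, at the times $t=1/2$ and $t=-1/2$ respectively.

The operator is either $Lu=\operatorname{div}(A\nabla u)$ or $Lu=\operatorname{tr}(AD^2u)$, where $A(x,t)$ is measurable and $0<\lambda I\le A\le\Lambda I$. Constants that depend only on $n,\lambda,\Lambda,\alpha,\beta,K$ are called universal.

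\begin{thm}[Lipschitz domains]\label{T1}
Let $g\in C^{1,1/2}_{x',t}$. Let $u,v>0$ solve $u_t=Lu$, $v_t=Lv$ in $\mathcal C_1$, and suppose that $u$ vanishes on $\Gamma$. Then, with $C$ universal,
\begin{equation}\label{PBH}
\frac uv\le C\,\frac{u(\overline E)}{v(\underline E)}\qquad\text{in }\mathcal C_{1/2}.
\end{equation}
\end{thm}

\begin{thm}[H\"older domains]\label{T2}
The same conclusion holds for $g\in C^{\alpha,\beta}_{x',t}$ with $\alpha>1/2$ and $\beta>1/3$.
\end{thm}

\begin{thm}[Heat equation]\label{T3}
If $L=\Delta$, the same conclusion holds for $g\in C^{\alpha,\beta}_{x',t}$ with any $\alpha>0$ and any $\beta>0$.
\end{thm}

In \cite{DS3}, Theorem \ref{T3} is obtained for $\beta=1/2$. As there, it extends to coefficients that do not depend on $x_n$; see Remark \ref{R2}.

In the slit case we are given a closed set $S\subset\{x_n=0\}$. We then take $g=0$, so that $h=x_n$, and we let $\mathcal C_r:=B_r\times(-r^2,r^2)$.

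\begin{thm}[Slit domains]\label{T4}
Let $u,v>0$ be even in $x_n$ and solve $u_t=Lu$, $v_t=Lv$ in $\mathcal C_1\setminus S$, and suppose that $u$ vanishes on $S$. Then \eqref{PBH} holds in $\mathcal C_{1/2}\setminus S$.
\end{thm}

Solutions are weak solutions in the divergence case and strong solutions in the non-divergence case. Subsolutions are continuous, and are understood in the weak and in the viscosity sense respectively. Irregular boundary points are allowed, with the convention used in \cite{DS3}: $u$ \emph{vanishes} on $\Gamma$ (or $S$) if it is the pointwise limit of an increasing sequence of subsolutions that vanish continuously there. This includes the case in which $u$ itself vanishes continuously.

\subsection{Known literature.}

\subsubsection{Elliptic case}
For harmonic functions in Lipschitz domains the principle goes back to Ancona, Dahlberg and Wu \cite{An,Da,Wu}, and for divergence form operators to \cite{CFMS}. H\"older domains were treated probabilistically by Ba\~nuelos, Bass and Burdzy \cite{BBB,BB3}, and the exponent $1/2$ is sharp for non-divergence operators \cite{BB3}. Proofs that rest on growth lemmas rather than on Green functions were given by Kim and Safonov \cite{KiS} and by De Silva and Savin \cite{DS1,DS2}. Hara \cite{H1} has recently put this approach in axiomatic form for uniform domains.

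\subsubsection{Parabolic case}
Theorem \ref{T1} is classical. We refer to \cite{Ke,Sa,FGS} for the heat equation and divergence form operators, and to \cite{G,FSY} for non-divergence operators. Right hand sides in flat Lipschitz domains are treated in \cite{TL}. Earlier results related to Theorems \ref{T2} and \ref{T4} are in \cite{BB2} and \cite{PS} respectively.

The closest work is \cite{DS3}, whose proof has two parts. The first is an almost positivity lemma, iterated over dyadic scales; each step contains a Harnack chain and a further iteration of the weak Harnack inequality. The second is a Carleson estimate, derived from an $L^p$ bound in the Lipschitz case and from another double iteration in the H\"older case. For the heat equation, \cite{DS3} also develops a parabolic capacity and a Harnack inequality in measure outside sets of small capacity.

\subsubsection{The present proof}
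The inequality $u\le a+bv$ is trivial for huge $a$, and it is the theorem for $a=0$. We lower $a$ from $\infty$ to $0$ in steps indexed by $k\in\mathbb Z$, at a summable cost in $b$ and in the size of the domain. Each step is a single application of the growth lemma or, for Theorem \ref{T3}, of the maximum principle.

Several ideas are borrowed. The use of the growth lemma for differences $u-bv$, and the observation that a thin layer around a graph has small density on vertical lines, are taken from \cite{DS1,DS3}. The steps with large $a$ amount to the argument of Domar \cite{Do}, familiar from proofs of the Carleson estimate \cite{CFMS}. The steps with small $a$ are in the spirit of the box method of Bass and Burdzy \cite{BB1} and Aikawa \cite{Ai}. An iteration on $(u-bv)^+$ with increasing $b$, based on energy estimates, appears in \cite{H2}. The Galilean transformation in Section \ref{S3} is the analytic form of the Cameron--Martin formula, and Remark \ref{R2} is modelled on the Harnack inequality with a power of F.-Y.~Wang \cite{WF}.

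What we add is the arrangement of the whole proof as one induction, and the replacement of capacity by a vertical translation at constant speed. We have not found Theorem \ref{T3} for arbitrary $\beta>0$ in the literature.

\subsection{Organization of the paper.}
Section \ref{S2} contains the induction (Lemma \ref{ML}) and the common proof of Theorems \ref{T1}, \ref{T2} and \ref{T4}. In Section \ref{S3} we obtain Theorem \ref{T3} from the same lemma.

\section{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T4}}\label{S2}

\subsection{Interior estimates.}
Let $Q_r(X):=X+(-r,r)^n\times(-r^2,0]$. We use two standard interior results, see \cite{M} for divergence form and \cite{KS,WL} for non-divergence form.

\begin{thm}[Harnack inequality]\label{Har}
Let $u\ge0$ be a solution in $B_{2\rho}(x)\times(t-2\rho^2,t+2\rho^2)$. If $|y-x|\le\rho$ and $0<\delta\rho^2\le\tau\le\rho^2$, then
$$C^{-1}u(y,t-\tau)\le u(x,t)\le C\,u(y,t+\tau),\qquad C=C(n,\lambda,\Lambda,\delta).$$
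\end{thm}

\begin{thm}[Growth lemma]\label{GL}
Let $z\ge0$ be a subsolution in $Q_r(X)$ that is zero on at least half of $Q_r(X)$ in measure. Then
$$z(X)\le\theta\sup_{Q_r(X)}z,\qquad \theta=\theta(n,\lambda,\Lambda)\in(0,1).$$
\end{thm}

\subsection{The induction.}
No equation is involved in the following lemma. The two theorems above will supply its hypotheses with $\mu=0$, that is, with a constant factor $\eta$. The case $\mu>0$ is needed only in Section \ref{S3}.

\begin{lem}\label{ML}
Let $X_0\in D\subset Q_{r_0}(X_0)$, and let $w,v\ge0$ be functions on $D$, with $w$ bounded. Let
$$\eta(r)=\exp(-c_1r^{-\mu}),\qquad H(r)=\exp(C_1r^{-\nu}),\qquad 0\le\mu\le\nu<\mu+1,$$
where $c_1,C_1>0$. Assume that whenever $X\in D$, $Q_r(X)\subset Q_{r_0}(X_0)$, $a>0$, $b\ge0$ and
\begin{equation}\label{hyp}
w\le a+bv\qquad\text{in }D\cap Q_r(X),
\end{equation}
we have
\begin{align}
w(X)&\le\eta(r)\,a+\big(b+aH(r)\big)\,v(X),\tag{A}\label{A}\\
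w(X)&\le\eta(r)\,a\qquad\text{if } b=0 \text{ and } a\ge H(r).\tag{B}\label{B}
\end{align}
Then $w(X_0)\le Cv(X_0)$, with $C$ depending only on $r_0,c_1,C_1,\mu,\nu$.
\end{lem}

\begin{proof}
Fix $\sigma>1$ with $\sigma\nu<1+\sigma\mu$. For $k\in\mathbb Z$ let $r_k:=c\,(1+|k|)^{-\sigma}$, with $c$ chosen so that $\sum_{\mathbb Z} r_k=r_0$. Define $a_k$ by
$$a_0=1,\qquad a_{k+1}=\eta(r_k)\,a_k\qquad(k\in\mathbb Z).$$
Then $a_k$ decreases from $\infty$ to $0$, and
$$|\log a_k|\ge c'|k|^{1+\sigma\mu},\qquad \log H(r_k)\le C'(1+|k|)^{\sigma\nu}.$$
The first exponent is the larger one. Hence $a_k\ge H(r_k)$ for all $k\le-k_0$, for some $k_0$, and the sums
$$b_k:=\sum_{-k_0<j<k}a_jH(r_j)$$
increase to a finite limit $b_\infty$. None of these numbers depends on $w$ or $v$.

Let $R_k:=\sum_{j\ge k}r_j$. We claim that for every $k\in\mathbb Z$
\begin{equation}\label{ind}
w\le a_k+b_kv\qquad\text{in }D\cap Q_{R_k}(X_0).
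\end{equation}
Since $w$ is bounded, this is true for all sufficiently negative $k$. Assume it for some $k$, and let $X\in D\cap Q_{R_{k+1}}(X_0)$. Then $Q_{r_k}(X)\subset Q_{R_k}(X_0)$. We obtain $w(X)\le a_{k+1}+b_{k+1}v(X)$ from \eqref{B} if $k\le-k_0$, and from \eqref{A} otherwise. This proves \eqref{ind}. Letting $k\to\infty$ gives $w(X_0)\le b_\infty v(X_0)$.
\end{proof}

\subsection{Harnack chains.}\label{setup}
This subsection applies to all four theorems. We normalize $u(\overline E)=v(\underline E)=1$, and fix $q>0$ with
\begin{equation}\label{q}
\alpha(1+q)\ge1,\qquad\beta(2+q)\ge1.
\end{equation}
In Theorems \ref{T1} and \ref{T2} we can, and do, take $q<1$. This is the only use of the conditions $\alpha>1/2$, $\beta>1/3$. In the slit case we take $q=1/2$. The next estimate is the usual consequence of the Harnack inequality.

\begin{lem}\label{chain}
In $\mathcal C_{2/3}\cap\{h\ne0\}$ we have $u\le\exp(C|h|^{-q})$ and $v\ge\exp(-C|h|^{-q})$, with $C$ universal.
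\end{lem}

\begin{proof}
Let $Y_0=(y_0,t_0)$ be a point of this set. We may assume $s_0:=h(Y_0)>0$, by evenness in the slit case. For a small universal $\kappa\le1/100$ define $Y_j=(y_j,t_j)$ by
$$\rho_j:=\kappa s_j^{1+q},\qquad s_{j+1}:=s_j+\rho_j,\qquad Y_{j+1}:=Y_j+(\rho_je_n,\pm\rho_j^2),$$
with the sign $+$ for $u$ and $-$ for $v$. Stop at the first $m$ with $s_m\ge1/2$; then $s_m\le 2/3$. Since $s_j^{-q}-s_{j+1}^{-q}\ge c$, we have $m\le Cs_0^{-q}$.

For $j\le m$ we have $|t_j-t_0|\le\rho_j\sum_{i<j}\rho_i\le\kappa s_j^{2+q}$. Therefore, on the cylinder $B_{2\rho_j}(y_j)\times(t_j-2\rho_j^2,t_j+2\rho_j^2)$, condition \eqref{q} gives
$$|h-s_j|\le2\rho_j+K\big(2\kappa s_j^{1+q}\big)^\alpha+K\big(3\kappa s_j^{2+q}\big)^\beta\le s_j/4$$
if $\kappa$ is small. These cylinders thus lie in $\mathcal C_1\cap\{h>0\}$, and Theorem \ref{Har} yields $u(Y_0)\le C^mu(Y_m)$, respectively $v(Y_0)\ge C^{-m}v(Y_m)$.

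Finally, $3/8\le h(Y_m)\le5/6$ and $|t_m|\le4/9+\kappa<0.46$. Join $Y_m$ to $\overline E$, respectively $\underline E$, by the path along which $x'$, $t$ and $h$ are affine. This path has a universal modulus of continuity, stays at a universal distance from the boundary of $\mathcal C_1\cap\{h>0\}$, and lasts a time at least $0.04$. A universal number of further applications of Theorem \ref{Har} gives $u(Y_m)\le C$, respectively $v(Y_m)\ge c$.
\end{proof}

Now fix a point $X_0$ at which \eqref{PBH} is to be proved. Choose $r_0<1$ universal so that the closure of $Q_{r_0}(X_0)$ lies in $\{|x'|<2/3,\ |t|<4/9,\ h<2/3\}$, or in $\mathcal C_{2/3}$ in the slit case. Let
$$D:=Q_{r_0}(X_0)\cap\{h>0\},\qquad\text{respectively}\qquad D:=Q_{r_0}(X_0)\setminus S.$$
By Lemma \ref{chain} there is a universal $C_0$ such that, for $0<r\le r_0$,
\begin{equation}\label{M}
u\le\frac{M(r)}2,\quad v\ge\frac1{M(r)}\quad\text{in }D\cap\{|h|\ge r/8\},\qquad M(r):=\exp(C_0r^{-q}).
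\end{equation}

Let $w$ be the positive part of one of the subsolutions that increase to $u$. If $u$ vanishes continuously, simply take $w=u$. Then $w$ is a subsolution with $0\le w\le u$ in $D$. Extended by zero, it is bounded and continuous in $Q_{r_0}(X_0)$. It suffices to check \eqref{A} and \eqref{B} for $w$ and $v$ with universal parameters. Indeed, Lemma \ref{ML} then gives $w(X_0)\le Cv(X_0)$ with $C$ universal, and \eqref{PBH} follows as $w\uparrow u$.

\subsection{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T4}.}
We take
$$\eta=\frac{1+\theta}2,\qquad H=M,\qquad\text{so that}\quad\mu=0,\quad\nu=q<1.$$
Assume \eqref{hyp}. Put $b'=b+aM(r)$ in case \eqref{A} and $b'=0$ in case \eqref{B}, and let
$$z:=\Big(w-b'v-\frac a2\Big)^+\quad\text{in }D\cap Q_r(X),\qquad z:=0\quad\text{in }Q_r(X)\setminus D.$$
Then $0\le z\le a/2$. Since $w$ is continuous and vanishes outside $D$, the function $z$ vanishes in a neighborhood of $Q_r(X)\setminus D$. It is therefore a subsolution in all of $Q_r(X)$.

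Moreover, $z=0$ where $|h|\ge r/2$. Indeed, at such points of $D$, \eqref{M} gives
$$w-b'v\le a-aM(r)\,v\le0\quad\text{in case \eqref{A}},\qquad w\le \frac{M(r)}2\le \frac a2\quad\text{in case \eqref{B}}.$$
The cube $Q_r(X)$ is a union of segments of length $2r$ parallel to $e_n$, and $|h|\ge r/2$ on at least half of each of them. Theorem \ref{GL} gives $z(X)\le\theta a/2$, hence
$$w(X)\le\eta a+b'v(X).$$
This is \eqref{A}, respectively \eqref{B}. \qed

\begin{rem}\label{R1}
In the slit case evenness was used only to reach $\{x_n<0\}$ in Lemma \ref{chain}. It can be dropped if $S$ misses $B\times(-1,1)$ for some ball $B\subset B_1$ centered on $\{x_n=0\}$. One routes the last part of the chain through $B$, and $C$ then depends also on the radius of $B$.
\end{rem}

\section{Proof of Theorem \ref{T3}}\label{S3}

We keep the setting of Subsection \ref{setup}, now with $L=\Delta$ and with $q$ possibly large. In place of the growth lemma we use the fact that a function supported above $\Gamma$ stays so when it is translated upward. If the translation has constant speed $V$, it only adds a constant drift to the equation. The next lemma estimates the effect of this drift.

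\begin{lem}\label{slide}
Let $R:=Y+(-\rho,\rho)^n\times(-T,0]$ with $h(Y)>0$, and let $N:=\rho^2/(8T)$. Suppose that $z\in C(\overline R)$, $0\le z\le1$, $z=0$ on $\{h\le0\}$, and
$$z_t-\Delta z+V\p_nz\le0\quad\text{in }R\cap\{h>0\},$$
for a constant $V$ with $|V|\le\rho/(4T)$. Let $f\ge0$ be a solution of the heat equation near $\overline R\cap\{h>0\}$, with $z\le f$ on the part of the bottom of $R$ where $h>0$. Then
$$z(Y)\le e^Nf(Y)+2n\,e^{-N}.$$
\end{lem}

\begin{proof}
Translate $Y$ to the origin, and set
$$Z:=e^{-Vx_n/2+V^2t/4}\,z,\qquad \psi:=2e^{p^2(t+T)-p\rho}\sum_{i=1}^n\cosh(px_i),\qquad p:=\frac\rho{2T}.$$
Then $Z$ is a subsolution of the heat equation in $R\cap\{h>0\}$, with $Z(0)=z(0)$ and $Z\le e^Nz$. The function $\psi$ is a positive solution, with $\psi\ge1$ on the sides of $R$ and $\psi(0)=2ne^{-2N}$.

The inequality $Z\le e^N(f+\psi)$ holds on the bottom of $R$ because $z\le f$, on the sides because $z\le1$, and near $\Gamma$ because $z\to0$ there. By the maximum principle it holds in $R\cap\{h>0\}$, and in particular at the origin.
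\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Assume \eqref{hyp}, and let $\varphi:=(w-bv)^+/a$, extended by zero outside $D$. This function is continuous in $Q_r(X)$, lies between $0$ and $1$, and is a subsolution in $D\cap Q_r(X)$. We apply Lemma \ref{slide} with
$$\rho=\frac r2,\qquad N=r^{-q},\qquad T=\frac{\rho^2}{8N},\qquad z(x,t):=\varphi\big(x-s(t)e_n,\,t\big),$$
where $s$ is affine and runs between $0$ and $r/8$ over the time interval of $R$. Since $s\ge0$, $z$ vanishes on $\{h\le0\}$. It satisfies the required differential inequality with $V=s'=\pm\rho/(4T)$. For both choices of $Y$ below, $\overline R$ and its downward translates by at most $r/8$ lie in $Q_r(X)$.

To prove \eqref{A}, take $Y=X$ and let $s$ decrease from $r/8$ to $0$. On the bottom of $R$ we have $z=0$ unless $h>r/8$. By \eqref{M} we may thus take $f=M(r)\,v$. Since $z(Y)=\varphi(X)$, we get
$$w(X)\le2ne^{-N}a+\big(b+a\,e^NM(r)\big)\,v(X).$$

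To prove \eqref{B}, where $b=0$, take $Y=X+(\frac r8e_n,0)$ and let $s$ increase from $0$ to $r/8$. On the bottom of $R$ we have $z=w/a$, so we may take $f=u/a$. Again $z(Y)=\varphi(X)$, and $u(Y)\le M(r)$ by \eqref{M}. Hence
$$w(X)\le e^NM(r)+2ne^{-N}a\le(2n+1)e^{-N}a\qquad\text{if }a\ge e^{2N}M(r).$$

Decrease $r_0$ so that $2n+1\le e^{N/2}$ for all $r\le r_0$. Then \eqref{A} and \eqref{B} hold with
$$\eta(r)=\exp\big(-\tfrac12r^{-q}\big),\qquad H(r)=\exp\big((C_0+2)r^{-q}\big),$$
and Lemma \ref{ML} applies with $\mu=\nu=q$.
\end{proof}

\begin{rem}\label{R2}
Theorem \ref{T3} remains true for both forms of $L$ when $A=A(x',t)$. The translated function satisfies $z_t-Lz+V\p_nz\le0$, and only Lemma \ref{slide} has to be modified. Take again $Y=0$. Since
$$(\p_t-L)z^2\le2|V|z|\nabla z|-2\lambda|\nabla z|^2\le \frac{V^2}{2\lambda}z^2,$$
the function $Z:=e^{-V^2(t+T)/(2\lambda)}z^2\le z$ is a subsolution.

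There is also a supersolution $\psi\ge0$ with $\psi\ge1$ on the sides of $R$ and $\psi(0)\le Ce^{-3\gamma N}$, where $C,\gamma>0$ are universal. In non-divergence form, use the function in Lemma \ref{slide} with $\Lambda p^2$ in place of $p^2$ and with $p=\rho/(2\Lambda T)$. In divergence form, extend $A$ to the whole space and use a multiple of the solution whose datum at time $-T$ is the indicator function of $\R^n\setminus(-\rho,\rho)^n$. Both properties then follow from Aronson's two-sided Gaussian bounds for the fundamental solution \cite{Ar}. As before, $Z\le f+\psi$.

Now translate by $\varepsilon r$ instead of $r/8$, with $\varepsilon$ universal and so small that $V^2T/(2\lambda)=16\varepsilon^2N/\lambda\le\gamma N$. Enlarge $C_0$ so that \eqref{M} holds for $h\ge\varepsilon r$. Then $z(0)^2\le e^{\gamma N}f(0)+Ce^{-2\gamma N}$, and so
$$z(0)\le e^{-\gamma N}+e^{\gamma N}z(0)^2\le e^{2\gamma N}f(0)+(C+1)e^{-\gamma N}.$$
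This gives \eqref{A} and \eqref{B} with $\mu=\nu=q$ exactly as above.
\end{rem}

\end{document}
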